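# A short proof of the Cerchiai–Fiore–Madore theorem by factorizing a quantum reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerchiai, Fiore and Madore realized the two Borel parts of $U_q\,so(N)$, and for odd $N$ all of $U_q\,so(N)$, inside an extension of quantum Euclidean space. We give a short proof of their theorem, with the same formulas and the same free constants. We show that their two matrices are the triangular factors of a $q$-analogue of the reflection $1-2xx^{t}/r^2$. The cross relations then hold because a matrix that is both upper and lower triangular is diagonal. The $RLL$ relations hold because an element supported both in degrees $\ge0$ and in degrees $\le0$ has degree $0$.

## 1. Introduction

### Previous results

Let $\mathcal A$ be the extension of the quantum Euclidean space $\mathbb R^N_q$ defined below. Cerchiai, Fiore and Madore [1, Theorems 1–3] constructed explicit homomorphisms
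$$\varphi^\pm:\mathcal A\rtimes U_q^\pm so(N)\to\mathcal A$$
that are the identity on $\mathcal A$. They showed that the two maps can be glued when $N$ is odd, and used them to construct frames on $\mathbb R^N_q$.

The case $N=3$ also appears in [2], and there are related results for Podleś spheres [3]. The theorem is applied in [4, 5], which take the homomorphisms from [1]. I know of no other proof for general $N$.

The proof in [1] computes the commutators $[\lambda_a,x^i]$ of certain elements $\lambda_a$ with the coordinates. It then has five stages.

1. The cross relations are checked component by component, in a calculation described as lengthy and given in outline.
2. Quadratic relations among the $\lambda_a$ are proved by cases and induction.
3. A symmetry exchanging $x$ with $\lambda$ and $q$ with $q^{-1}$ is constructed. It yields dual cross relations, and from these the $RLL$ relations.
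4. The argument is repeated for the other Borel part.
5. A further calculation glues the two maps.

### What is new

We keep the initial computation of commutators, which we redo below. We replace the five stages by two identities for one matrix $T$, the quantum reflection:
$$E^+=TE^-J,\qquad \pi^+(x^h)\,T=T\,\pi^-(x^h).$$
Here $E^\pm$ are the triangular matrices of commutators, $J$ is a monomial matrix, and $\pi^\pm$ describe the actions of the two Borel parts. The first identity is a telescoping sum. The second follows from the $R$-matrix form of the relations of $\mathbb R^N_q$.

The cross relations and all three $RLL$ relations then follow by matrix algebra, without checking any component. Both signs and both parities of $N$ are treated together. We use no lemma of [1], no relation among the $\lambda_a$, and no information about the centre of $\mathcal A$.

Section 3 contains the whole proof of [1, Theorems 1–3]. Section 4 has two complements: the obstruction to gluing found in [1], and the uniqueness of the action on $\mathcal A$, which [1] leaves implicit.

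The background ideas are known. Triangular factorization through $L^\pm$ goes back to Reshetikhin and Semenov-Tian-Shansky [6]; see also [7]. Mudrov treats even-dimensional quantum spheres as quantized conjugacy classes [8]. No theorem from these papers is needed here. The passage from the $RLL$ relations to the orthogonality relations follows [1].

## 2. The theorem

### Notation

Let $N\ge3$ and $n=\lfloor N/2\rfloor$. Indices run from $-n$ to $n$, with $0$ omitted when $N$ is even. The letter $m$ denotes a positive index. Put $\rho_m=\frac12-m$ for odd $N$, put $\rho_m=1-m$ for even $N$, and let $\rho_{-i}=-\rho_i$. Set
$$\kappa=q-q^{-1},\qquad \omega_m=q^{\rho_m}+q^{-\rho_m},\qquad \omega_0=q^{1/2}+q^{-1/2},$$
$$g_{ij}=g^{ij}=q^{-\rho_i}\delta_{i,-j},\qquad \langle i,j\rangle=\delta_{ij}-\delta_{i,-j}.$$
We assume only that $q\in\mathbb C^\times$ satisfies $q^4\ne1$ and $\omega_m\ne0$ for all $m$. The formulas and projectors of [1] already require this.

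Upper indices label rows. In formulas containing $g$ or $\hat R$, repeated dummy indices are summed; all other sums are written out. We write $M_1=M\otimes1$ and $M_2=1\otimes M$. A condition in square brackets is $1$ if true and $0$ if false.

The standard braid matrix of $SO_q(N)$ and its inverse are [9]
$$(\hat R^{\pm1})^{ij}_{kl}=q^{\pm\langle i,j\rangle}\delta^i_l\delta^j_k\pm\kappa\,[\pm(l-i)>0]\,\bigl(\delta^i_k\delta^j_l-g^{ij}g_{kl}\bigr).\tag{1}$$
With $\Gamma^{ij}_{kl}=g^{ij}g_{kl}$, one reads off the usual identities
$$\hat R-\hat R^{-1}=\kappa(1-\Gamma),\qquad g_{il}(\hat R^{\pm1})^{lh}_{jk}=(\hat R^{\mp1})^{hl}_{ij}\,g_{lk}.\tag{2}$$

### The algebra

Write
$$x_i=x^jg_{ji}=q^{\rho_i}x^{-i},\qquad r_j^2=\sum_{|i|\le j}x_ix^i,\qquad Q_j=r_j^2/\omega_j\quad(0\le j\le n).$$
In particular $Q_0=0$ for even $N$. The algebra $\mathbb R^N_q$ has generators $x^i$ and relations [9, 10]
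$$x^ix^j=q\,x^jx^i\quad(i<j,\ i\ne-j),\qquad x^mx^{-m}-x^{-m}x^m=\kappa Q_{m-1}.\tag{3}$$

To obtain $\mathcal A\supset\mathbb R^N_q$, adjoin commuting invertible square roots $r_j$, omitting $r_0$ for even $N$. Adjoin also an invertible element $\Lambda$ and, for even $N$, an invertible element $K$ commuting with $\Lambda$ and the $r_j$. The remaining relations are
$$\begin{gathered}
r_jx^i=x^ir_j\quad(|i|\le j),\qquad r_jx^i=q^{\operatorname{sgn}i}\,x^ir_j\quad(|i|>j),\\
x^i\Lambda=q\Lambda x^i,\qquad r_j\Lambda=q\Lambda r_j,\qquad Kx^i=q^{\langle1,i\rangle}x^iK.
\end{gathered}\tag{4}$$
For odd $N$ one may also impose $r_0=x^0$; nothing below changes.

Call an index $a$ *ordinary* if $\rho_a\ne0$. The other indices are $a=0$ for odd $N$ and $a=\pm1$ for even $N$. For these, $x^a$ is invertible, because $r_0^2=(x^0)^2$ in the odd case and $r_1^2=2x^1x^{-1}=2x^{-1}x^1$ in the even case.

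### The quantum group

We use the presentation of [9], as in [1, §5]. The algebra $U^+$ is generated by the entries of an upper triangular matrix $\mathcal L^+$, and $U^-$ by those of a lower triangular matrix $\mathcal L^-$. For $\mathcal L=\mathcal L^\pm$ the relations are
$$\hat R\,\mathcal L_2\mathcal L_1=\mathcal L_2\mathcal L_1\hat R,\tag{5}$$
$$\mathcal L^i_j\mathcal L^h_k\,g^{kj}=g^{hi},\qquad \mathcal L^j_i\mathcal L^k_h\,g_{kj}=g_{hi},\qquad \prod_i\mathcal L^i_i=1.\tag{6}$$
The algebra $U$ is generated by both matrices, with the further relations
$$\hat R\,\mathcal L^+_2\mathcal L^-_1=\mathcal L^-_2\mathcal L^+_1\hat R,\qquad(\mathcal L^+)^i_i(\mathcal L^-)^i_i=1\quad\text{for each }i.\tag{7}$$
These are Hopf algebras with $\Delta\mathcal L^i_j=\sum_k\mathcal L^i_k\otimes\mathcal L^k_j$ and $S\mathcal L=\mathcal L^{-1}$. As in [1], the maps are defined on these generators, and not on square roots of the diagonal ones.

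The algebra $\mathbb R^N_q$ is a right module algebra, with
$$x^h\triangleleft(\mathcal L^\pm)^c_b=\pi^\pm(x^h)^c_b:=(\hat R^{\pm1})^{ch}_{jb}\,x^j.\tag{8}$$
Cross products are defined by $fu=u_{(1)}(f\triangleleft u_{(2)})$. The *cross relations* are therefore $x^h\mathcal L^\pm=\mathcal L^\pm\pi^\pm(x^h)$.

The action on $\mathcal A$ is the module algebra extension of (8) in which the diagonal generators fix $r_j$, $\Lambda$ and $K$. Its existence is shown in §3.6 and its uniqueness in §4.2.

### Statement

Put $\lambda_a=\Lambda\mu_a$ and $\bar\lambda_a=\Lambda^{-1}\bar\mu_a$, where

| index | $\mu_a$ | $\bar\mu_a$ |
|---|---|---|
| $a=\pm m$ ordinary | $\gamma_a\,r_m^{-1}r_{m-1}^{-1}x^{-a}$ | $\bar\gamma_a\,r_m^{-1}r_{m-1}^{-1}x^{-a}$ |
| $a=0$, $N$ odd | $\gamma_0(x^0)^{-1}$ | $\bar\gamma_0(x^0)^{-1}$ |
| $a=\pm1$, $N$ even | $\gamma_a(x^a)^{-1}K^{-a}$ | $\bar\gamma_a(x^a)^{-1}K^{a}$ |

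The constants are any complex numbers satisfying
$$\begin{array}{lll}
\gamma_m\gamma_{-m}=-q^{-1}\kappa^{-2}\omega_m\omega_{m-1},&\bar\gamma_m\bar\gamma_{-m}=-q\kappa^{-2}\omega_m\omega_{m-1}&(m\text{ ordinary}),\\[2pt]
\gamma_0=(1-q)^{-1},&\bar\gamma_0=(1-q^{-1})^{-1}&(N\text{ odd}),\\[2pt]
\gamma_1\gamma_{-1}=\kappa^{-2},&\bar\gamma_1\bar\gamma_{-1}=\kappa^{-2}&(N\text{ even}).
\end{array}\tag{9}$$
These are the conditions of [1]. Our choice of $\omega_0$ absorbs their separate case $m=1$ for odd $N$, where $\kappa^{-2}\omega_1\omega_0=(q^{1/2}-q^{-1/2})^{-2}$.

**Theorem** ([1, Theorems 1–3]).

**(a)** *For all constants satisfying (9), there are homomorphisms $\varphi^\pm:\mathcal A\rtimes U^\pm\to\mathcal A$, equal to the identity on $\mathcal A$, with*
$$\varphi^-\bigl((\mathcal L^-)^i_j\bigr)=g^{ih}\Lambda^{-1}[\lambda_h,x^k]\,g_{kj},\qquad
\varphi^+\bigl((\mathcal L^+)^i_j\bigr)=g^{ih}\Lambda[\bar\lambda_h,x^k]\,g_{kj}.\tag{10}$$

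**(b)** *Suppose in addition that $N$ is odd and that, for all $a$ and $m$,*
$$\bar\gamma_a=-q\gamma_a,\qquad\gamma_m^2=-q^{-2}\kappa^{-2}\omega_m\omega_{m-1}.\tag{11}$$
*Then the two maps combine into a homomorphism $\mathcal A\rtimes U\to\mathcal A$.*

Given (9), the second condition in (11) is equivalent to $\gamma_{-m}=q\gamma_m$. The range "$a\le1$" printed for this relation in [1, Theorem 3] should read $a\le-1$.

## 3. Proof

### 3.1. The defining relations, rewritten

The commutator in (3) and the identity
$$\omega_mQ_m=(q^{\rho_m+1}+q^{-\rho_m-1})Q_{m-1}+q^{\rho_m}x^{-m}x^m+q^{-\rho_m}x^mx^{-m}$$
are two linear equations, with solution
$$x^{-m}x^m=Q_m-qQ_{m-1},\qquad x^mx^{-m}=Q_m-q^{-1}Q_{m-1}.\tag{12}$$
Put
$$z=q^{\rho_n}Q_n,\qquad t_a=z-\sum_{i>a}x_ix^i.$$
By (12) the sum telescopes:
$$t_m=q^{\rho_m}Q_m,\qquad t_0=q^{1/2}Q_0\quad(N\text{ odd}),\qquad t_{-m}=-q^{-\rho_m-1}Q_{m-1}.\tag{13}$$

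We also need the $R$-matrix form of (3):
$$\hat R^{ij}_{kl}\,x^kx^l=q\,x^ix^j-\kappa\,g^{ij}z.\tag{14}$$
Indeed, by (1) the left side is $q^{\langle i,j\rangle}x^jx^i+\kappa[i<j]x^ix^j+\kappa g^{ij}(t_i-z)$. This equals the right side by (3) when $j\ne-i$, and by (12) and (13) when $j=-i$.

### 3.2. Two triangular matrices

The commutators in (10) are the entries of the matrices
$$\begin{aligned}
(E^-)^i_a&=\Lambda^{-1}[\lambda_a,x^i]=\mu_ax^i-q\,x^i\mu_a,\\
(E^+)^i_a&=\Lambda[\bar\lambda_a,x^i]=\bar\mu_ax^i-q^{-1}x^i\bar\mu_a.
\end{aligned}$$
So we can work in the subalgebra $\mathcal B\subset\mathcal A$ generated by all the generators other than $\Lambda^{\pm1}$. The element $z$ is central and invertible in $\mathcal B$.

Write $i\prec j$ if $\rho_i>\rho_j$. This is the usual order, except that $-1$ and $1$ are incomparable for even $N$. Call a matrix $M$ *upper* if $M^i_j=0$ unless $i=j$ or $i\prec j$. Define *lower* in the same way with $\succ$. Each class is closed under products. A matrix in either class with invertible diagonal entries has an inverse in that class.

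**Off-diagonal entries.** Relations (3) and (4) give
$$\mu_ax^i=q\,x^i\mu_a\quad(i\prec a),\qquad \mu_ax^i=q^{-1}x^i\mu_a\quad(i\succ a),$$
and the same for $\bar\mu_a$. For even $N$ and $a=\pm1$, they also give $\mu_ax^{-a}=qx^{-a}\mu_a$ and $\bar\mu_ax^{-a}=q^{-1}x^{-a}\bar\mu_a$. Hence $E^-$ is lower, $E^+$ is upper, and
$$(E^-)^i_a=-\kappa\,x^i\mu_a\qquad(i\succ a).\tag{15}$$

**Diagonal entries.** Put $H_m=r_{m-1}r_m^{-1}$ for ordinary $m$, and $H_1=K$ for even $N$. Put $H_0=1$ and $H_{-m}=H_m^{-1}$. These elements commute with one another and with $r_j,\Lambda,K$. They satisfy $H_ax^i=q^{\langle a,i\rangle}x^iH_a$.

Let $D^\pm$ be the diagonal part of $E^\pm$, with entries $d_a^\pm$. For ordinary $m$, (4) and (12) give
$$d^-_m=\gamma_mr_m^{-1}r_{m-1}^{-1}\bigl(x^{-m}x^m-q^2x^mx^{-m}\bigr)=-q\kappa\gamma_m\,r_m^{-1}r_{m-1}^{-1}Q_m.$$
The same substitution gives the other entries in the first two rows of the following table. The last two rows are immediate from the definitions.

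| index | $d_a^-$ | $d_a^+$ |
|---|---|---|
| $a=m$ ordinary | $-q\kappa\gamma_m\omega_m^{-1}H_m^{-1}$ | $-\kappa\bar\gamma_m\omega_{m-1}^{-1}H_m$ |
| $a=-m$ ordinary | $\kappa\gamma_{-m}\omega_{m-1}^{-1}H_m$ | $q^{-1}\kappa\bar\gamma_{-m}\omega_m^{-1}H_m^{-1}$ |
| $a=0$, $N$ odd | $(1-q)\gamma_0$ | $(1-q^{-1})\bar\gamma_0$ |
| $a=\pm1$, $N$ even | $-\kappa\gamma_aK^{-a}$ | $\kappa\bar\gamma_aK^a$ |

Thus $d_a^\pm$ is a nonzero scalar multiple of $H_a^{\pm1}$, and $E^\pm$ is invertible. We have
$$d_a^\pm x^i=q^{\pm\langle a,i\rangle}x^id_a^\pm,\qquad d_a^\pm d_{-a}^\pm=1,\qquad d_0^\pm=1.\tag{16}$$
The last two equalities are exactly the conditions (9).

**Comparing $\mu$ with $\bar\mu$.** We have $\bar\mu_a=\sum_b\mu_bJ^b_a$ for the following invertible monomial matrix $J$. If $a$ is ordinary or zero, column $a$ has the entry $J^a_a=\bar\gamma_a/\gamma_a$. If $N$ is even and $a=\pm1$, it has the entry
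$$J^{-a}_a=\mu_{-a}^{-1}\bar\mu_a\in\mathbb C^\times\,x^{-a}(x^a)^{-1}.$$
By (3), the entries of $J$ commute with all $x^i$. The permutation underlying $J$ preserves $\prec$, so conjugation by $J$ preserves lower matrices and upper matrices.

### 3.3. The quantum reflection

Define
$$P^i_j=x^ix_j,\qquad T=1-z^{-1}P.$$
At $q=1$ we have $z=r_n^2/2$, so $T$ is the reflection in the hyperplane orthogonal to $x$.

**Lemma.** *We have*
$$E^+=TE^-J\tag{17}$$
*and, for every $h$,*
$$\pi^+(x^h)\,T=T\,\pi^-(x^h).\tag{18}$$

*Proof.* If $a$ is ordinary or zero, the table and (13) give $x_ad_a^-=-\kappa t_a\mu_a$. Adding the terms from (15), we obtain
$$\sum_ix_i(E^-)^i_a=-\kappa\Bigl(t_a+\sum_{i>a}x_ix^i\Bigr)\mu_a=-\kappa z\mu_a.$$
For even $N$ and $a=\pm1$ the result is the same: here $x_ad_a^-=-\kappa t_1\mu_a$, and the other terms are those with $i>1$. Therefore
$$(TE^-)^i_a=(E^-)^i_a+\kappa x^i\mu_a=\mu_ax^i-q^{-1}x^i\mu_a.$$
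Right multiplication by $J$ replaces $\mu$ by $\bar\mu$. This proves (17).

Next, (14) and the second identity in (2) give
$$\begin{aligned}
(\pi^+(x^h)P)^c_b&=\hat R^{ch}_{jl}x^jx^l\,x_b=q\,x^cx^hx_b-\kappa z\,g^{ch}x_b,\\
(P\pi^-(x^h))^c_b&=x^c\,\hat R^{hl}_{ij}x^ix^jg_{lb}=q\,x^cx^hx_b-\kappa z\,x^c\delta^h_b.
\end{aligned}$$
The difference is $\kappa z(x^c\delta^h_b-g^{ch}x_b)$. By the first identity in (2), this equals $z\bigl(\pi^+(x^h)-\pi^-(x^h)\bigr)^c_b$. Dividing by $z$ proves (18). ∎

### 3.4. The cross relations

By (1),
$$\pi^\pm(x^h)^c_b=q^{\pm\langle c,h\rangle}\delta^c_b\,x^h\pm\kappa\,[\pm(b-c)>0]\,(x^c\delta^h_b-g^{ch}x_b).$$
The last parenthesis vanishes when $N$ is even and $c=-b=\pm1$. So $\pi^+(x^h)$ is upper and $\pi^-(x^h)$ is lower. Put
$$X^\pm=(E^\pm)^{-1}\pi^\pm(x^h)E^\pm.$$
Then $X^+$ is upper and $X^-$ is lower. The Lemma gives $X^+=J^{-1}X^-J$, so both are diagonal. By (16), each diagonal entry is $x^h$. Hence
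$$E^\pm x^h=\pi^\pm(x^h)\,E^\pm.\tag{19}$$

### 3.5. The $RLL$ relations

Let $M$ be any matrix over $\mathcal B$ with $Mx^h=\pi^\pm(x^h)M$ for all $h$. Written out, and then with an index lowered by (2), this says
$$M^c_ax^h=(\hat R^{\pm1})^{ch}_{jb}\,x^jM^b_a,\qquad M^b_ax_d=x_l\,(\hat R^{\mp1})^{lb}_{ed}\,M^e_a.$$
Applying these in turn gives $M_1P_2=\hat R^{\pm1}P_1\hat R^{\mp1}M_1$. Since $z$ is central,
$$M_1T_2=\hat R^{\pm1}T_1\hat R^{\mp1}M_1.\tag{20}$$

Let $(G,F)$ be either of the pairs
$$(E^-,\ E^+J^{-1}),\qquad(E^-J,\ E^+).$$
In both cases $F=TG$. By (19), identity (20) holds for $G$ with the lower signs and for $F$ with the upper signs. Define the matrix $C$ by
$$\hat R\,G_1G_2=G_1G_2\,C.$$
Using (20) first for $G$ and then for $F$, we get
$$\hat R\,G_1F_2=\hat R\,G_1T_2G_2=T_1\hat R\,G_1G_2=F_1G_2\,C,\tag{21}$$
$$F_1F_2\,C=\hat R\,T_1\hat R^{-1}F_1G_2\,C=\hat R\,T_1G_1F_2=\hat R\,F_1F_2.$$
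Thus
$$C=(G_1G_2)^{-1}\hat R\,G_1G_2=(F_1F_2)^{-1}\hat R\,F_1F_2.\tag{22}$$

Grade $\mathcal A$ by $\deg x^i=-\rho_i$, with $r_j,\Lambda,K$ in degree $0$. All its relations are homogeneous. The entry $(E^\pm)^i_a$ has degree $\rho_a-\rho_i$, and the entries of $J$ have degree $0$. So $G$ and $G^{-1}$ involve only degrees $\ge0$, while $F$ and $F^{-1}$ involve only degrees $\le0$. By (22), every entry of $C$ has degree $0$.

Let $E=E^-$ for the first pair and $E=E^+$ for the second, and let $D$ be its diagonal part. The degree-zero part of $\hat RE_1E_2=E_1E_2C$ is
$$\hat RD_1D_2=D_1D_2C.$$
Now $\hat R^{ij}_{kl}$ vanishes unless $\{i,j\}=\{k,l\}$ or $i+j=k+l=0$. The $d_a$ commute and satisfy $d_ad_{-a}=1$, so $D_1D_2$ commutes with $\hat R$. Hence $C=\hat R$ for both pairs, and
$$\hat R\,E^\pm_1E^\pm_2=E^\pm_1E^\pm_2\,\hat R.\tag{23}$$

### 3.6. Conclusion

**Part (a).** Fix a sign and drop it from the notation. By (2) and (23), $E_1E_2$ commutes with $\Gamma$:
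$$g^{ij}\bigl(g_{kl}E^k_aE^l_b\bigr)=\bigl(E^i_cE^j_d\,g^{cd}\bigr)g_{ab}.$$
For $j=-i$, triangularity and (16) reduce the parenthesis on the right to $g^{i,-i}$. This gives the first identity below, and substituting it back gives the second:
$$g_{kl}E^k_aE^l_b=g_{ab},\qquad E^i_cE^j_d\,g^{cd}=g^{ij}.\tag{24}$$

The matrix prescribed in (10) is $L^i_j=g^{ih}E^k_hg_{kj}$. The first identity in (24) says that $LE=1$. So $L=E^{-1}$ is triangular of the required kind, and $L_2L_1=(E_1E_2)^{-1}$. Now (23) gives (5), while (24) and (16) give (6). Therefore $\mathcal L\mapsto L$ defines a homomorphism $\psi:U^\pm\to\mathcal A$.

As for any algebra homomorphism from a Hopf algebra, the formula
$$f\triangleleft u=\psi(Su_{(1)})\,f\,\psi(u_{(2)})\tag{25}$$
makes $\mathcal A$ a module algebra, and $f\psi(u)=\psi(u_{(1)})(f\triangleleft u_{(2)})$. In matrix form, $f\triangleleft\mathcal L=EfE^{-1}$. By (19) this action extends (8). The diagonal generators act by conjugation with the $d_a$, so they fix $r_j,\Lambda,K$.

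Thus (25) is the required action on $\mathcal A$, and $\varphi^\pm(uf)=\psi(u)f$ is the required homomorphism.

**Part (b).** Here $J=-q$ is a scalar. So (21), with $C=\hat R$, reads
$$\hat R\,E_1^-E_2^+=E_1^+E_2^-\,\hat R.\tag{26}$$
Inverting both sides gives the first relation in (7). By the table and (11),
$$d_m^-d_m^+=\frac{q\kappa^2\gamma_m\bar\gamma_m}{\omega_m\omega_{m-1}}=1.\tag{27}$$
With (16), this gives the second relation in (7). So $\psi$ is defined on $U$, and (25) applies as before. ∎

## 4. Complements

### 4.1. The conditions in (b) are necessary

**Proposition 1.** *If the matrices (10) satisfy (7), then $N$ is odd and (11) holds.*

*Proof.* The hypothesis gives (26). Take $G=E^-$ and $F=E^+J^{-1}$. Comparing (26) with (21) and cancelling $F_1$ gives $G_2\hat RJ_2=J_1G_2\hat R$. Its degree-zero part is
$$D_2^-\hat RJ_2=J_1D_2^-\hat R.$$
For $i<j$ with $i\ne-j$, the diagonal entry at $(i,j)$ reads $\kappa\,d_j^-J^j_j=\kappa\,J^i_id_j^-$. The diagonal entries of $J$ are scalars, and $N\ge3$, so they are all equal.

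For even $N$ this contradicts $J^1_1=0\ne J^2_2$. For odd $N$ it gives $\bar\gamma_a/\gamma_a=\bar\gamma_0/\gamma_0=-q$. The second relation in (7) then forces (27), which gives the rest of (11). ∎

This matches the classical picture: the negative of a reflection lies in $SO(N)$ exactly when $N$ is odd.

### 4.2. The action on $\mathcal A$ is unique

**Proposition 2.** *There is only one $U^\pm$-module algebra structure on $\mathcal A$ that extends (8) and in which the diagonal generators fix $r_j,\Lambda,K$. In particular, (25) does not depend on the constants.*

*Proof.* Write $\mathcal L=\mathcal L^\pm$ and $E=E^\pm$. By triangularity, the entry in row $(c,a)$ and column $(b,c)$ of (5), written with $\hat R^{\pm1}$, is
$$\mathcal L^a_b\mathcal L^c_c=q^{\pm(\langle c,a\rangle-\langle c,b\rangle)}\mathcal L^c_c\mathcal L^a_b.\tag{28}$$
For even $N$ and $|a|=1$, the first relation in (6) with $i=h=a$ then gives $(1+q^{\pm2})\mathcal L^a_a\mathcal L^a_{-a}=0$. Hence $\mathcal L^a_{-a}=0$, and $\mathcal L$ is triangular for $\prec$.

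Take any action as in the statement. The map $\pi(f)=(f\triangleleft\mathcal L^a_b)_{a,b}$ is an algebra homomorphism. Each $\mathcal L^c_c$ acts as conjugation by $H_c^{\pm1}$, since the two automorphisms agree on generators. For $y\in\{r_j,\Lambda,K\}$ put
$$Y=y^{-1}E^{-1}\pi(y)E.$$
It suffices to show that $Y=1$. This matrix is triangular for $\prec$, with diagonal entries $1$.

Consider the following condition on a matrix $M$:
$$H_cM^a_bH_c^{-1}=q^{\langle c,a\rangle-\langle c,b\rangle}M^a_b\qquad\text{for all }a,b,c.$$
It is preserved by products and inverses. It holds for $y\cdot1$ and $E$ by their definitions, and for $\pi(y)$ by (28). So it holds for $Y$.

By (19), the homomorphism $f\mapsto E^{-1}\pi(f)E$ sends $x^i$ to $x^i\cdot1$. Since $y$ commutes with each $x^i$ up to a scalar, the entries of $Y$ commute with all $x^i$. They therefore commute with $H_m^2=r_{m-1}^2r_m^{-2}$ for ordinary $m$.

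If $a\prec b$ or $a\succ b$, then $m=\max(|a|,|b|)$ is ordinary, and
$$Y^a_b=q^{2(\langle m,a\rangle-\langle m,b\rangle)}Y^a_b.$$
The exponent is $\pm2$ or $\pm4$. Since $q^4\ne1$, we get $Y^a_b=0$. ∎

**Remark.** For even $N$, the convention in [4] instead gives $K$ the commutation relations of $(\mathcal L^-)^1_1$ with the quantum group. The maps (10) respect those relations too, because $\varphi^\pm\bigl((\mathcal L^\pm)^1_1\bigr)$ is a nonzero scalar multiple of $K^{\mp1}$.
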